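\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Selling in Independent Markets:\\ The Largest Gain from Linking Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller who faces one buyer in several independent markets, each with any number of goods and any correlation among their values. We characterize the largest factor by which a joint mechanism can outperform the best separate ones. For every number of markets it is given by one explicit linear program, in which each market is a single equal-revenue good and a buyer who overstates his value for a good forfeits it. For two markets the factor lies between $1.2822$ and $1.3029$. The upper bound replaces the factor $2$ in the decomposition theorem of Hart and Nisan, and raises the share of optimal revenue guaranteed by separate mechanisms from $50\%$ to $76.7\%$. The lower bound shows that the guarantee is below $78\%$, and that two equal-revenue goods are not the worst case.
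\end{abstract}

\section{Introduction}

We study the revenue that a seller gives up by running unrelated businesses separately. Consider a firm that sells a catalogue of films and a range of telephone plans to the same customer. His values for the films are correlated with one another, and so are his values for the plans, but the first list carries no information about the second. The firm can still gain from a joint offer. For instance, two goods with independent equal-revenue values, $\Pr(Z\ge z)=1/z$ for $z\ge1$, earn $2$ when priced separately and $2(1+W(1/e))\approx2.557$ as a bundle, where $W$ is the Lambert function. The question is how large the gain can be. That is, we look for the least constant $C_2$ such that
\begin{equation}\label{eq:question}
\Rev(X_1,X_2)\le C_2\,\bigl(\Rev(X_1)+\Rev(X_2)\bigr)
\end{equation}
for all independent random \emph{vectors} of values $X_1$ and $X_2$, and for its analogue $C_k$ with $k$ markets.

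Hart and Nisan (2017) prove \eqref{eq:question} with the constant $2$ in their general decomposition theorem, on which they build their bounds for many goods. They also give the example above, so that $C_2\ge1+W(1/e)\approx1.2785$. Later work lowers the constant when each market consists of one good. Hart and Reny (2019) obtain $1+1/\sqrt e\approx1.607$. Babaioff, Nisan and Rubinstein (2018) obtain $1+W(1/e)$ against deterministic mechanisms. Giannakopoulos and Hahn (2026) obtain $3/2$ against all mechanisms, and $1+W(1/e)$ when the two values have the same distribution. In these results the revenue of each market is that of a posted price. A market with two correlated goods has no such description: every simple mechanism may earn a negligible share of its optimal revenue (Hart and Nisan, 2019), and the optimal revenue may fall when values rise (Hart and Reny, 2015). To our knowledge, the published bounds for general markets have remained $1.2785$ and $2$.

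Our approach rests on the dual of each market. The multipliers of its incentive constraints define a Markov chain that moves from a type to the types tempted to imitate it. When the chain is stopped at an independent exponential time, its state has the law of the buyer's type. The exponential of that time is an equal-revenue variable, and it can take the place of the type. Averaging a joint mechanism over the paths of the chains then gives a mechanism for equal-revenue goods. Incentives against understatement survive the averaging. Incentives against overstatement survive only in a weak form, and examples show that nothing stronger survives in general.

There are three results.
\begin{enumerate}[(1)]
\item \emph{Reduction.} For every $k$, $C_k=\Gamma_k/k$. Here $\Gamma_k$ is the optimal revenue from $k$ independent equal-revenue goods when a buyer who overstates a value loses that good but still pays (Theorem~\ref{thm:reduction}). The constant is the same for additive values and for arbitrary non-negative valuations within each market.
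\item \emph{Upper bound.} An explicit dual solution gives $C_2<1.3029$ (Theorem~\ref{thm:upper}). The bound holds in every dimension and against all random mechanisms.
\item \emph{Lower bound.} An explicit primal solution gives $C_2>1.2822$ (Theorem~\ref{thm:lower}). Hence markets with many goods can gain strictly more from being linked than two equal-revenue goods do.
\end{enumerate}
The characterization in (1) is exact. We do not obtain $\Gamma_2$ in closed form; (2) and (3) locate it within two percent.

Several tools come from earlier work. The reading of multipliers as a flow is that of Cai, Devanur and Weinberg (2016). Carroll (2017) uses the multipliers of separate screening problems as transition rates, with a common reset, to construct a correlation under which separation is optimal. We use such chains with independent stopping times. Revenue bounds from vector fields and from weights on non-local constraints follow Rochet and Chon\'e (1998), Haghpanah and Hartline (2014), and Daskalakis, Deckelbaum and Tzamos (2017).

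Section~\ref{sec:model} sets out the model, the auxiliary problem and the extremal markets. Sections~\ref{sec:reduction}, \ref{sec:certificate} and~\ref{sec:policy} contain the three results, and Section~\ref{sec:discussion} lists what is left open. The proofs are in the Appendix.

\section{Model}\label{sec:model}

A \emph{market} consists of a polytope $Q\subset[0,1]^m$ of allocations, with $0\in Q$, and a random type $X\in\R^m_+$. A buyer of type $x$ who receives $q$ and pays $s$ has utility $x\cdot q-s$. The market is \emph{additive} if $Q=[0,1]^m$. The choice $Q=\{q\ge0:\sum_jq_j\le1\}$ gives lotteries over $m$ outcomes and a null outcome. It covers unit demand, complements, and any other non-negative valuation of bundles.

A \emph{mechanism} is a Borel map $(q,s):\R^m_+\to Q\times\R$ such that
\[
x\cdot q(x)-s(x)\ge\max\{0,\;x\cdot q(x')-s(x')\}\qquad\text{for all }x,x'.
\]
The optimal revenue $\Rev(X)$ is the supremum of $\E s(X)$ over mechanisms. The constraints of type $0$ give $s(0)\le0$ and $s\ge s(0)$, and $(q,s-s(0))$ is again a mechanism. We therefore assume throughout that $s\ge0$ and $s(0)=0$.

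Given $k$ markets $(Q_i,X_i)$ with independent types, the \emph{joint market} has allocations $Q_1\times\dots\times Q_k$ and type $X=(X_1,\dots,X_k)$. Thus utility is additive across markets. We define
\[
C_k:=\sup\frac{\Rev(X)}{\Rev(X_1)+\dots+\Rev(X_k)},
\]
where the supremum is over all such families with a positive and finite denominator. The dimensions are unrestricted, and no moments are assumed.

\subsection{The forfeit problem}

Let $Z=(Z_1,\dots,Z_k)$ have independent equal-revenue coordinates.

\begin{definition}[Policy]
A \emph{policy with capacity} $r\in(0,\infty)^k$ is a pair of Borel maps $a:[1,\infty)^k\to\prod_i[0,r_i]$ and $\pi:[1,\infty)^k\to\R_+$ such that, for all $z$ and $z'$,
\begin{align}
h(z):=z\cdot a(z)-\pi(z)&\ge0,\tag{F1}\label{F1}\\
h(z)&\ge\sum_{i:\,z_i\ge z_i'}z_i\,a_i(z')-\pi(z').\tag{F2}\label{F2}
\end{align}
We write $\Gamma(r)$ for the supremum of $\E\pi(Z)$ over these policies, and $\Gamma_k:=\Gamma(1,\dots,1)$.
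\end{definition}

If the sum in \eqref{F2} ran over all $i$, this would be the ordinary problem of selling $k$ equal-revenue goods. Here a type $z$ that reports $z'$ receives nothing of the goods whose values it has overstated.

The constraints are linear in $(a,\pi)$, so $\Gamma$ is non-decreasing and homogeneous of degree one. Averaging a policy over all permutations of the coordinates preserves its revenue and produces a symmetric policy whose capacities all equal $\frac1k\sum_ir_i$. Hence
\begin{equation}\label{eq:symm}
\Gamma(r)\le\frac{\Gamma_k}{k}\sum_ir_i .
\end{equation}

\subsection{Two approximation lemmas}

A \emph{menu} is a compact set of pairs of an allocation and a non-negative price that contains $(0,0)$. Letting each type choose a best entry, with ties broken lexicographically, defines a mechanism. The first lemma is the familiar discount argument; see Chawla, Hartline and Kleinberg (2007), who attribute it to Nisan.

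\begin{lemma}[Discount]\label{lem:discount}
Let $0<\varepsilon<1$, and suppose that an entry with price $p$ is within $\varepsilon$ of the best entry of a menu for type $x$. If all prices are multiplied by $1-\sqrt\varepsilon$, then $x$ pays at least $(1-\sqrt\varepsilon)(p-\sqrt\varepsilon)$.
\end{lemma}

\begin{lemma}[Finite supports]\label{lem:finite}
Consider independent markets with $\Rev(X_i)<\infty$, and let $V<\Rev(X)$ and $\varepsilon>0$. There are independent finitely supported types $X_i'$, for the same sets $Q_i$, with $\Rev(X_i')\le\Rev(X_i)+\varepsilon$ for all $i$ and $\Rev(X')>V$.
\end{lemma}

\subsection{Tree markets}

The extremal markets are those in which buyers who are willing to pay more have narrower interests. Fix $v>0$, $\delta>1$ and integers $N\ge1$ and $D\ge2$. The \emph{tree market} with these parameters is the additive market whose goods are the leaves of the complete $D$-ary tree of depth $N$. We identify a node with the set $S$ of leaves below it.

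Each node $S$ of depth $n\in\{0,\dots,N\}$ defines a type that values each good in $S$ at $v\delta^n/|S|$ and every other good at zero. Depth $n$ has probability $\delta^{-n}-\delta^{-n-1}$, shared equally among its nodes. With the remaining probability all values are zero.

\begin{lemma}\label{lem:tree}
The optimal revenue of the tree market is at most $v$.
\end{lemma}

A buyer who reports a node deeper than his own names at most a fraction $1/D$ of the goods he wants. If he can receive only the goods he names, and $D$ is large, then overstating his value costs him almost the whole allocation. This is the forfeit in \eqref{F2}.

\section{The Reduction}\label{sec:reduction}

\subsection{An equal-revenue clock}

\begin{lemma}[Clock]\label{lem:clock}
Let $(Q,X)$ be a market with finite support $\mathcal X$. There are a function $w:\mathcal X\to\R_+$ and a process $(\xi(z))_{z\ge1}$, which is a homogeneous Markov chain on $\mathcal X$ in the time $\ln z$, with the following properties.
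\begin{enumerate}[(a)]
\item If $Z$ is equal-revenue and independent of $\xi$, then $\xi(Z)$ has the law of $X$.
\item $\E\,w(\xi(1))=\Rev(X)$.
\item For each $q\in Q$, the function $g(x,q):=w(x)-x\cdot q$ is non-negative on $\mathcal X$, and
\[
\frac{\E\bigl[g(\xi(z),q)\mid\xi(z')\bigr]}{z}\le\frac{g(\xi(z'),q)}{z'}\qquad\text{for }z\ge z'\ge1 .
\]
\end{enumerate}
\end{lemma}

The number $w(x)$ is a ceiling on the value that type $x$ can receive, and $g(x,q)$ is the amount by which $q$ falls short of it. For one equal-revenue good the counterparts are $\xi(z)=z$ and $w(x)=x$, and the shortfall $z(1-q)$ is proportional to $z$. Part (c) says that in any finite market the expected shortfall grows at most in proportion to the clock.

\subsection{From mechanisms to policies}

Take $k$ independent markets with finite supports and $\Rev(X_i)\le r_i$. Run their chains independently, and write $\xi(z)=(\xi_1(z_1),\dots,\xi_k(z_k))$. Given a joint mechanism $(q,s)$, with $q=(q_1,\dots,q_k)$, define
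\begin{equation}\label{eq:average}
a_i(z):=r_i-\frac{1}{z_i}\,\E\,g_i\bigl(\xi_i(z_i),\,q_i(\xi(z))\bigr),
\qquad
\pi(z):=\E\,s(\xi(z)).
\end{equation}
Call a policy \emph{tame} if $a$ and $\pi$ are continuously differentiable and the functions $\pi$ and $z_i(r_i-a_i)$ are bounded.

\begin{proposition}\label{prop:average}
The pair \eqref{eq:average} is a tame policy with capacity $r$, and $\E\pi(Z)=\E s(X)$.
\end{proposition}

In the verification of \eqref{F2}, a coordinate with $z_i\ge z_i'$ is handled by Lemma~\ref{lem:clock}(c). For a coordinate with $z_i<z_i'$ we use only that the buyer's value for what he receives is non-negative.

\subsection{The worst case}

Tree markets reverse Proposition~\ref{prop:average}: they turn any policy into a joint mechanism with almost the same revenue. The two directions together give the following.

\begin{theorem}[Reduction]\label{thm:reduction}
For every $k\ge1$ and $r\in(0,\infty)^k$,
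\[
\sup\bigl\{\Rev(X):\ X_1,\dots,X_k\text{ independent},\ \Rev(X_i)\le r_i\text{ for all }i\bigr\}=\Gamma(r).
\]
Consequently $C_k=\Gamma_k/k$. Both statements remain true if only additive markets, or only tree markets, are allowed.
\end{theorem}

On the left one optimizes over dimensions, distributions and mechanisms together, under constraints that are themselves optimal values. On the right the distribution is fixed, and the problem is a linear program over functions of $k$ real variables.

\section{The Certificate}\label{sec:certificate}

From now on $k=2$, and we write $z=(x,y)$. The ordinary problem for two equal-revenue goods is solved by a bundle price (Hart and Nisan, 2017). That solution gives no upper bound here, because a policy obeys fewer constraints and its utility $h$ need not be convex.

We assign weights to two families of constraints on the wedge $x>y>1$. The first consists of the local constraints against understatement. The second is non-local: the report $(x,y)$ must not attract the type $(1,\,y+\kappa x)$, which would forfeit the first good and keep the second. Its weight, relative to the density of $Z$, depends only on $t=y/x$. Put
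\[
t_0=0.3402,\qquad\kappa=0.84,\qquad\psi(t)=t-1-\ln t,
\]
and define
\begin{equation}\label{eq:weights}
A(t)=\frac{\psi(t)}{t+\kappa}\ \text{ on }[t_0,1],\qquad
A(t)=A(t_0)\ \text{ on }(0,t_0],\qquad
\sigma=-A',\qquad\rho=t^2\sigma .
\end{equation}
The weight is $\rho$. On $(t_0,1)$ it is chosen to cancel the allocation from the Lagrangian, which requires
\begin{equation}\label{eq:ode}
(t+\kappa)\,\sigma(t)=\frac1t-1+A(t).
\end{equation}
After integration by parts, only the utility of the types $(x,1)$ remains. It enters with a favorable sign provided that
\begin{equation}\label{eq:J}
J:=\int_{t_0}^1\sigma(t)\bigl[1+(t+\kappa)^2\bigr]\,dt\le1 ,
\end{equation}
and $t_0$ is taken nearly as small as this condition permits.

\begin{proposition}\label{prop:certificate}
Every symmetric tame policy with capacity $(1,1)$ satisfies
\[
\E\pi(Z)\le3-(1-t_0)^2+t_0^2A(t_0)<2.6057 .
\]
\end{proposition}

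\begin{theorem}[Upper bound]\label{thm:upper}
$C_2<1.3029$. In any two independent markets, separate mechanisms therefore secure at least $76.7\%$ of the optimal joint revenue.
\end{theorem}

\section{A Policy That Beats the Bundle}\label{sec:policy}

The forfeit allows the seller to offer lotteries to types with two moderate values without attracting types with one high value and one low value. The following policy does this. Let $p=7/2$ and $\beta=1-1/p=5/7$. For $x\ge y$ put
\[
\ell=\beta x+y-p,\qquad L=(1+\beta)x-p,
\]
so that $\ell\le L$, and let $\theta=\bigl(L/(p-1)\bigr)^{1/6}$ where $L>0$. Define
\begin{equation}\label{eq:policy}
(a_1,a_2;\,h)=
\begin{cases}
(0,\,0;\ 0)&\text{if }x<p\text{ and }\ell\le0,\\[4pt]
\Bigl(\theta\bigl(\beta+\tfrac{\ell}{pL}\bigr),\ \theta;\ \theta\ell\Bigr)&\text{if }x<p\text{ and }\ell>0,\\[6pt]
(1,\,1;\ x+y-p-1)&\text{if }x\ge p .
\end{cases}
\end{equation}
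Extend by symmetry to $x<y$, and set $\pi=z\cdot a-h$. We call the three regions \emph{exclusion}, \emph{lottery} and \emph{bundle}. The exponent $1/6$ makes the gradient of $h$ continuous across the diagonal in the lottery region.

\begin{theorem}[Lower bound]\label{thm:lower}
The pair $(a,\pi)$ is a policy with capacity $(1,1)$, and $\E\pi(Z)>2.5645$. Hence
\[
C_2>1.2822>1+W(1/e).
\]
In particular, there are two independent groups of additive goods for which the best separate mechanisms earn less than $78\%$ of the optimal joint revenue.
\end{theorem}

\section{Discussion}\label{sec:discussion}

A single market may call for an arbitrarily complicated mechanism, but that complexity adds little to the gain from linking it with a second, independent market. The worst-case factor exceeds that of two equal-revenue goods, and it does so by less than $0.025$.

We leave three problems. The first is to evaluate $\Gamma_2$ exactly. We claim optimality neither for the weights \eqref{eq:weights} nor for the policy \eqref{eq:policy}. By Theorem~\ref{thm:reduction}, any improvement of either bound on $\Gamma_2$ carries over to \eqref{eq:question} without loss. The second concerns production costs. They can make net values negative, and then the treatment of overstated coordinates in Proposition~\ref{prop:average} fails. The third concerns several buyers, where the supply constraint couples their types and Lemma~\ref{lem:clock} does not apply as stated.

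\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Babaioff, M., N. Nisan and A. Rubinstein (2018): ``Optimal Deterministic Mechanisms for an Additive Buyer,'' \emph{Proceedings of the ACM Conference on Economics and Computation}.

Cai, Y., N. R. Devanur and S. M. Weinberg (2016): ``A Duality-Based Unified Approach to Bayesian Mechanism Design,'' \emph{Proceedings of the ACM Symposium on Theory of Computing}; arXiv:1812.01577.

Carroll, G. (2017): ``Robustness and Separation in Multidimensional Screening,'' \emph{Econometrica}, 85, 453--488.

Chawla, S., J. D. Hartline and R. Kleinberg (2007): ``Algorithmic Pricing via Virtual Valuations,'' \emph{Proceedings of the ACM Conference on Electronic Commerce}.

Daskalakis, C., A. Deckelbaum and C. Tzamos (2017): ``Strong Duality for a Multiple-Good Monopolist,'' \emph{Econometrica}, 85, 735--767.

Giannakopoulos, Y. and J. Hahn (2026): ``On the Power of Determinism in Multi-Item Auctions,'' arXiv:2609.35711, version of November 2026.

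Haghpanah, N. and J. Hartline (2014): ``Multi-dimensional Virtual Values and Second-degree Price Discrimination,'' arXiv:1404.1341.

Hart, S. and N. Nisan (2017): ``Approximate Revenue Maximization with Multiple Items,'' \emph{Journal of Economic Theory}, 172, 313--347; arXiv:1204.1846.

Hart, S. and N. Nisan (2019): ``Selling Multiple Correlated Goods: Revenue Maximization and Menu-Size Complexity,'' \emph{Journal of Economic Theory}, 183, 991--1029.

Hart, S. and P. J. Reny (2015): ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics}, 10, 893--922.

Hart, S. and P. J. Reny (2019): ``The Better Half of Selling Separately,'' \emph{ACM Transactions on Economics and Computation}, 7(4); arXiv:1712.08973.

Rochet, J.-C. and P. Chon\'e (1998): ``Ironing, Sweeping, and Multidimensional Screening,'' \emph{Econometrica}, 66, 783--826.

\endgroup

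\appendix
\section{Proofs}

\subsection{Approximation and tree markets}

\begin{proof}[Proof of Lemma~\ref{lem:discount}]
Let $u$ be the original utility of the given entry. Let $u'$ and $p'$ be the original utility and price of the entry chosen after the discount. Then
\[
u'+\sqrt\varepsilon\,p'\ge u+\sqrt\varepsilon\,p\ge u'-\varepsilon+\sqrt\varepsilon\,p ,
\]
so $p'\ge p-\sqrt\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Put $Y_i=X_i\one\{\|X_i\|_1\le M\}$. Payments are non-negative and type $0$ pays nothing, so $\Rev(Y_i)\le\Rev(X_i)$. Take a joint mechanism with $\E s(X)>V$. Then
\[
\E s(Y)\ge\E\bigl[s(X);\ \max\nolimits_i\|X_i\|_1\le M\bigr]>V
\]
for large $M$. Fix such an $M$.

Now let $U$ and $U'$ be any two bounded types for the same allocation set, with $\|U-U'\|_1\le\gamma<1$ almost surely. Given a mechanism, let the menu be the closure of the set of entries it assigns on the range of $U$, together with $(0,0)$. Any two allocations satisfy $|(U-U')\cdot(q-q')|\le\gamma$, so the entry of $U$ is within $\gamma$ of the best for $U'$. Lemma~\ref{lem:discount} gives
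\[
\Rev(U')\ge(1-\sqrt\gamma)\bigl(\Rev(U)-\sqrt\gamma\bigr),
\]
and the same holds with $U$ and $U'$ exchanged. Round each $Y_i$ down to a sufficiently fine grid, and apply these inequalities to each market and to the joint market.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Fix a mechanism and put $v_n=v\delta^n$. For a node $S$, let $\alpha(S)$ be the average, over the goods in $S$, of the probability that type $S$ receives the good. Let $\alpha_n$, $s_n$ and $u_n=v_n\alpha_n-s_n$ be the averages of $\alpha$, of the payment and of the utility over the nodes of depth $n$.

The children of a node $S$ of depth $n$ partition it into equal parts. Their average value for the allocation of $S$ is therefore $v_{n+1}\alpha(S)$. Incentive compatibility gives $u_{n+1}\ge v_{n+1}\alpha_n-s_n$, that is,
\[
s_n\Bigl(\frac1{v_n}-\frac1{v_{n+1}}\Bigr)\le\frac{u_{n+1}}{v_{n+1}}-\frac{u_n}{v_n}\qquad(n<N).
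\]
For $n=N$ the left side is at most $s_N/v_N\le1-u_N/v_N$. The sum of the left sides over $n\le N$ is thus at most $1-u_0/v_0\le1$. Since depth $n$ has probability $v(1/v_n-1/v_{n+1})$, the revenue is at most $v$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $f(x)=\Pr(X=x)>0$ for $x\in\mathcal X$. Consider the linear program that maximizes $\sum_xf(x)s(x)$ over $q(x)\in Q$ and $s(x)\in\R$, subject to the incentive and participation constraints on $\mathcal X$. Its value is $\Rev(X)$. Indeed, every mechanism restricts to a feasible point. Conversely, a feasible point extends to a mechanism by letting the types outside $\mathcal X$ choose among its entries and $(0,0)$.

Let $\lambda(x',x)\ge0$ be an optimal multiplier of the constraint that $x'$ does not imitate $x$, and let $\eta(x)\ge0$ be that of participation at $x$. By linear programming duality, $\Rev(X)$ is the maximum of the Lagrangian over $q(x)\in Q$ and $s(x)\in\R$. The coefficient of each $s(x)$ must then vanish:
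\begin{equation}\label{eq:balance}
f(x)+\sum_{x'}\lambda(x',x)=\eta(x)+\sum_{x'}\lambda(x,x').
\end{equation}
By \eqref{eq:balance}, the coefficient of $q(x)$ is $f(x)\Phi(x)$, where
\[
\Phi(x)=x-\sum_{x'}\frac{\lambda(x',x)}{f(x)}\,(x'-x).
\]
Hence $\Rev(X)=\sum_xf(x)\varphi(x)$, with $\varphi(x):=\max_{q\in Q}\Phi(x)\cdot q\ge0$.

Let $G$ be the generator of the chain that jumps from $x$ to $x'$ at rate $\lambda(x',x)/f(x)$. Regarding $f$ and $\eta$ as row vectors, \eqref{eq:balance} says that $f(I-G)=\eta$. In particular $\eta$ is a probability vector. Start the chain with law $\eta$, and let $\xi(z)$ be its state at time $\ln z$. The matrix
\[
R:=(I-G)^{-1}=\int_0^\infty e^{-\tau}e^{\tau G}\,d\tau
\]
has non-negative entries. Since $\ln Z$ is exponential with mean one, $\xi(Z)$ has law $\eta R=f$. This is (a). Put $w:=R\varphi\ge0$. Then $\eta w=f\varphi=\Rev(X)$, which is (b).

Fix $q\in Q$. The operator $I-G$ maps the function $x\mapsto x\cdot q$ to $\Phi\cdot q$. Therefore $g(\cdot,q)=R\chi$, where $\chi:=\varphi-\Phi\cdot q\ge0$. It follows that $g(\cdot,q)\ge0$ and that, for $\tau_0\ge0$,
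\[
e^{-\tau_0}e^{\tau_0G}g(\cdot,q)=\int_{\tau_0}^\infty e^{-\tau}e^{\tau G}\chi\,d\tau\le g(\cdot,q).
\]
Taking $\tau_0=\ln(z/z')$ gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Values and allocations are non-negative, so $0\le g_i(x,q)\le w_i(x)$. Parts (b) and (c) of Lemma~\ref{lem:clock}, with $q=0$ and $z'=1$, give
\begin{equation}\label{eq:ceiling}
\E\,w_i(\xi_i(z_i))\le r_iz_i .
\end{equation}
Hence $0\le a_i\le r_i$. Also $\pi\ge0$, since $s\ge0$. The law of $\xi(z)$ lives on a finite set and depends smoothly on $z$, which gives the smoothness and boundedness in the definition of tameness. By part (a) and independence, $\xi(Z)$ has the law of $X$, so $\E\pi(Z)=\E s(X)$.

From \eqref{eq:average},
\[
h(z)=\sum_i\bigl[r_iz_i-\E\,w_i(\xi_i(z_i))\bigr]+\E\bigl[\xi(z)\cdot q(\xi(z))-s(\xi(z))\bigr].
\]
The first term is non-negative by \eqref{eq:ceiling} and the second by participation. This proves \eqref{F1}.

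Fix $z$ and $z'$. On each path of the chains, the type $\xi(z)$ weakly prefers its own entry to that of $\xi(z')$. Thus
\[
h(z)\ge\sum_i\Bigl[r_iz_i-\E\,g_i\bigl(\xi_i(z_i),\,q_i(\xi(z'))\bigr)\Bigr]-\pi(z').
\]
Every bracket is non-negative, by $g_i\le w_i$ and \eqref{eq:ceiling}.

If $z_i\ge z_i'$, condition on the whole vector $\xi(z')$. This fixes the allocation $q_i(\xi(z'))$. Because the chains are independent, the conditional law of $\xi_i(z_i)$ is its law given $\xi_i(z_i')$ alone. By part (c), the $i$-th bracket is then at least
\[
r_iz_i-\frac{z_i}{z_i'}\,\E\,g_i\bigl(\xi_i(z_i'),\,q_i(\xi(z'))\bigr)=z_i\,a_i(z').
\]
This proves \eqref{F2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{The supremum is at most $\Gamma(r)$.} Let $\Rev(X_i)\le r_i$ for all $i$, and let $V<\Rev(X)$. Lemma~\ref{lem:finite} and Proposition~\ref{prop:average} give
\[
V\le\Gamma(r_1+\varepsilon,\dots,r_k+\varepsilon)\le\Bigl(1+\frac{\varepsilon}{\min_ir_i}\Bigr)\Gamma(r).
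\]
Let $\varepsilon\downarrow0$ and $V\uparrow\Rev(X)$.

\emph{Tree markets approach $\Gamma(r)$.} Take a policy with capacity $r$, a number $V<\E\pi(Z)$, and $\delta>1$. Write $Z_i=U_i\delta^{\nu_i}$ with $U_i\in[1,\delta)$ and $\nu_i$ an integer. Since $\ln Z_i$ is exponential, $U_i$ and $\nu_i$ are independent, and $\Pr(\nu_i=n)=\delta^{-n}-\delta^{-n-1}$. By conditioning on $U$ and then using $\pi\ge0$, we find $b\in[1,\delta)^k$ and $N$ such that
\begin{equation}\label{eq:grid}
\sum_{n\in\{0,\dots,N\}^k}\Pr(\nu=n)\,\pi(z(n))>V,\qquad z_i(n):=b_i\delta^{n_i}.
\end{equation}
Let market $i$ be the tree market with parameters $v=r_ib_i$, $\delta$, $N$ and $D$. By Lemma~\ref{lem:tree} its revenue is at most $\delta r_i$.

The joint menu contains $(0,0)$ and one entry for each profile of nodes $S=(S_1,\dots,S_k)$. If the depths of $S$ are $n$ and $z=z(n)$, this entry costs $\pi(z)$. It delivers each good in $S_i$ with probability $a_i(z)/r_i$, and no other goods.

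The type $S$ obtains $h(z)$ from its own entry. From the entry of a profile $S'$, with depths $n'$ and $z'=z(n')$, it obtains
\[
\sum_iz_i\,a_i(z')\,\frac{|S_i\cap S_i'|}{|S_i|}-\pi(z').
\]
Each fraction is at most $1$, and it is at most $1/D$ when $z_i'>z_i$. By \eqref{F1} and \eqref{F2}, the own entry of $S$ is therefore within $\varepsilon_D:=D^{-1}\delta^{N+1}\sum_ir_i$ of its best entry.

Apply Lemma~\ref{lem:discount} with $\varepsilon_D$, which tends to zero as $D\to\infty$. Types whose values are zero in some market pay a non-negative amount. By \eqref{eq:grid}, the discounted menu earns more than $V$ when $D$ is large. Dividing all values and prices by $\delta$ gives tree markets with $\Rev(X_i)\le r_i$ and $\Rev(X)>V/\delta$. Since $\delta$, $V$ and the policy were arbitrary, the supremum over tree markets is at least $\Gamma(r)$.

\emph{The constant.} The case $r=(1,\dots,1)$ gives $C_k\ge\Gamma_k/k$. For the converse, take $r_i=\Rev(X_i)+\varepsilon$, apply \eqref{eq:symm}, and let $\varepsilon\downarrow0$.
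\end{proof}

\subsection{The certificate}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Put $c_i=1-a_i\in[0,1]$ and
\[
T:=x+y-h=\pi+xc_1+yc_2,\qquad B(x):=T(x,1)=T(1,x).
\]
The function $T$ is bounded and continuously differentiable.

\emph{The constraints.} Applying \eqref{F2} to a small understatement of one coordinate gives $\nabla h\ge a$, that is,
\begin{equation}\label{eq:local}
\partial_xT\le c_1,\qquad\partial_yT\le c_2 .
\end{equation}
For $x>1$ and $\zeta\ge y$, the constraint of the type $(1,\zeta)$ against the report $(x,y)$ is $h(1,\zeta)\ge\zeta a_2(x,y)-\pi(x,y)$. Equivalently,
\begin{equation}\label{eq:nonlocal}
\pi(x,y)+1+\zeta\,c_2(x,y)-B(\zeta)\ge0 .
\end{equation}

\emph{A pointwise bound.} Differentiating $(t+\kappa)A=\psi$ gives \eqref{eq:ode} on $(t_0,1)$, while $\sigma=0$ on $(0,t_0)$. Hence $\sigma$ is bounded and non-negative, $\sigma(1)=A(1)=0$, and $0\le A\le A(t_0)<1$. On the wedge $x>y>1$ let
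\[
t=\frac yx,\qquad \zeta=y+\kappa x,\qquad f=\frac1{x^2y^2},
\]
and define the vector field
\[
K:=f\cdot\Bigl((1+\rho)\,x,\ \bigl(\rho+t(1-A)\bigr)y\Bigr)
=\Bigl(\frac1{xy^2},\ \frac{1-A}{x^3}\Bigr)+\rho f\cdot(x,y).
\]
Its components are non-negative. The first summand on the right has divergence $-f+\sigma/x^4=-f+\rho f$. The second has divergence $-2\rho f$, because $\rho$ is constant on rays. Thus, off the ray $t=t_0$,
\begin{equation}\label{eq:div}
\operatorname{div}K=-(1+\rho)f .
\end{equation}

Add $\rho$ times the left side of \eqref{eq:nonlocal} to $\pi$, and substitute $\pi=T-xc_1-yc_2$:
\[
\pi\le(1+\rho)T-(1+\rho)x\,c_1-(y-\kappa\rho x)\,c_2+\rho\bigl(1-B(\zeta)\bigr).
\]
The coefficient of $-c_1$ is $K_1/f$. That of $-c_2$ is at least $K_2/f$, because
\[
(y-\kappa\rho x)-\bigl(\rho+t(1-A)\bigr)y=ty\Bigl[\frac1t-1+A-(t+\kappa)\sigma\Bigr]\ge0 .
\]
Using $c_2\ge0$, then \eqref{eq:local} with $K\ge0$, and then \eqref{eq:div}, we obtain
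\begin{equation}\label{eq:pointwise}
f\pi\le-\operatorname{div}(TK)+\rho f\bigl(1-B(\zeta)\bigr).
\end{equation}

\emph{Integration.} Integrate \eqref{eq:pointwise} over the wedge, cut off at $x=M$. On the diagonal, $K=f\cdot(x,x)$ is tangent to the boundary. Across the ray $t=t_0$ only the radial part of $K$ jumps, so the normal component is continuous. The flux of $TK$ through $x=M$ is $O(1/M)$. As $M\to\infty$, the only remaining flux is the one through $y=1$.

Change variables to $u=1/x$ and $t$. The wedge becomes $0<u<t<1$, and $\rho f\,dx\,dy=\sigma(t)\,u\,du\,dt$. By symmetry the wedge carries half of the revenue. Hence
\begin{multline*}
\E\pi(Z)\le2\int_0^1B(1/u)\bigl[(1-A(u))u+u^2\sigma(u)\bigr]du\\
+2\int_{t_0}^1\sigma(t)\int_0^t\Bigl[1-B\Bigl(\frac{t+\kappa}u\Bigr)\Bigr]u\,du\,dt .
\end{multline*}
Since $A(u)=\int_u^1\sigma$, this can be written as
\begin{equation}\label{eq:boundary}
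\E\pi(Z)\le\int_{t_0}^1t^2\sigma(t)\,dt+\mathcal L(B),
\end{equation}
where $\mathcal L$ is the linear functional
\begin{multline*}
\mathcal L(F):=2\int_0^1F(1/u)\,u\,du\\
+2\int_{t_0}^1\sigma(t)\Bigl\{t^2F(1/t)-\int_0^t\Bigl[F\Bigl(\frac1u\Bigr)+F\Bigl(\frac{t+\kappa}u\Bigr)\Bigr]u\,du\Bigr\}dt .
\end{multline*}
These integrals converge absolutely whenever $F$ grows at most linearly.

\emph{The boundary term.} We first verify \eqref{eq:J}. By \eqref{eq:ode},
\[
\sigma(t)(t+\kappa)^2=-\ln t+\kappa\Bigl(\frac1t-1\Bigr)\qquad\text{on }(t_0,1).
\]
Therefore
\[
J=A(t_0)+1-t_0+t_0\ln t_0+\kappa\,\psi(t_0).
\]
To six decimals, $\ln t_0=-1.078222$, $\psi(t_0)=0.418422$ and $A(t_0)=0.354534$. Thus $J<0.9991$.

We have $\mathcal L(1)=1$. For $0<\omega\le1$ and $F=\one_{(1/\omega,\infty)}$,
\begin{align*}
\mathcal L(F)&=\omega^2+\int_{t_0}^1\sigma(t)\Bigl[2t^2\one\{t<\omega\}-\min\{\omega,t\}^2-\min\{(t+\kappa)\omega,t\}^2\Bigr]dt\\
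&\ge\omega^2(1-J)\ge0 .
\end{align*}
The function $h(\cdot,1)$ is non-negative by \eqref{F1} and non-decreasing because $\partial_xh\ge a_1\ge0$. It is therefore a non-negative mixture of the constant $1$ and of these step functions, and it grows at most linearly. Hence $\mathcal L(h(\cdot,1))\ge0$. Since $B(x)=x+1-h(x,1)$, we may replace $B$ by $x\mapsto x+1$ in \eqref{eq:boundary}. Direct integration then gives
\[
\E\pi(Z)\le3-\int_{t_0}^1\sigma(t)\,(t^2+2\kappa t)\,dt .
\]
Finally, \eqref{eq:ode} and an integration by parts give
\begin{align*}
\int_{t_0}^12t(t+\kappa)\sigma\,dt&=(1-t_0)^2+2\int_{t_0}^1tA\,dt,\\
\int_{t_0}^1t^2\sigma\,dt&=t_0^2A(t_0)+2\int_{t_0}^1tA\,dt .
\end{align*}
Subtracting, $\E\pi(Z)\le3-(1-t_0)^2+t_0^2A(t_0)=2.60569\ldots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take two independent markets with finite supports, a joint mechanism, and positive numbers $r_i\ge\Rev(X_i)$. Average the policy of Proposition~\ref{prop:average} with its reflection in the diagonal, and divide by $(r_1+r_2)/2$. The result is a symmetric tame policy with capacity $(1,1)$. By Proposition~\ref{prop:certificate},
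\[
\E s(X)\le1.30285\,(r_1+r_2).
\]
Let $r_i\downarrow\Rev(X_i)$. Lemma~\ref{lem:finite} extends the inequality to all independent markets.
\end{proof}

\subsection{The policy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Monotonicity.} In the lottery region with $x\ge y$ we have $0<\ell\le L<p-1$, so $0\le a_1\le a_2=\theta\le1$. On the diagonal $\ell=L$, so $a_1=a_2$ there. Since $(1+\beta)/6=1/p$,
\[
\theta'=\frac{\theta}{pL},\qquad\theta''=-\frac{2\beta\theta'}{L}.
\]
Consequently $a=\nabla h$ in this region, and
\[
\partial_xa_1=2\beta\theta'\Bigl(1-\frac\ell L\Bigr)\ge0,\qquad
\partial_ya_1=\partial_xa_2=\theta'\ge0,\qquad\partial_ya_2=0 .
\]
When one coordinate increases, the regions are met in the order exclusion, lottery, bundle. Hence $a_1$ and $a_2$ are non-decreasing in both variables on all of $[1,\infty)^2$.

The function $h$ is continuous: the first two formulas in \eqref{eq:policy} agree at $\ell=0$, and the last two both equal $y-1$ at $x=p$. On each line parallel to an axis, $h$ is absolutely continuous, and its derivative is the corresponding $a_i$ except at finitely many points.

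\emph{The constraints.} Clearly $h\ge0$, which is \eqref{F1}. The payment is $0$ in the exclusion region and $p+1$ in the bundle region. In the lottery region with $x\ge y$ it is $p\theta+x\theta'\ell$. Thus everywhere
\[
\pi\ge p\max\{a_1,a_2\}\ge0 .
\]
There are three cases of \eqref{F2}.
\begin{enumerate}[(i)]
\item If $z\ge z'$, integrate from $z'$ to $z$ one coordinate at a time. Monotonicity of $a$ gives $h(z)\ge h(z')+a(z')\cdot(z-z')=z\cdot a(z')-\pi(z')$.
\item If $z_i\ge z_i'$ for exactly one $i$, then
\[
z_ia_i(z')-\pi(z')\le a_i(z')(z_i-p)\le\max\{z_i-p,0\}\le h(z).
\]
\item If both coordinates are overstated, the right side of \eqref{F2} is $-\pi(z')\le0$.
\end{enumerate}

\emph{Revenue.} The function $T=x+y-h$ is bounded, and $\pi=T-x\,\partial_xT-y\,\partial_yT$ almost everywhere. For each $y$, integration by parts gives
\[
\int_1^\infty x\,\partial_xT\,\frac{dx}{x^2}=\int_1^\infty T\,\frac{dx}{x^2}-T(1,y).
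\]
By symmetry, $\E\pi(Z)=2\,\E T(1,Z_2)-\E T(Z)$. Now $T(1,y)=1+\min\{y,p\}$, whose mean is $2+\ln p$. Also
\[
\E T(Z)=2\beta\ln p-I+(p+1)(1-\beta^2),\qquad I:=\E\bigl[h(Z);\ Z_1<p,\ Z_2<p\bigr].
\]
Therefore
\begin{equation}\label{eq:revenue}
\E\pi(Z)=\frac{88}{49}+\frac47\ln\frac72+I>2.51178+I .
\end{equation}

To evaluate $I$, fix $x\in\bigl(p/(1+\beta),\,p\bigr)$ and put $t=p/x-\beta\in(1/p,1)$. Below the diagonal the lottery region is $tx<y<x$, and $tx=p-\beta x>1$. There $\ell=y-tx$, and
\[
\int_{tx}^x\frac{y-tx}{y^2}\,dy=\psi(t).
\]
Since $dx/x^2=-dt/p$,
\[
I=\frac2p\int_{1/p}^1\theta\,\psi(t)\,dt,\qquad
\theta^{-6}=\beta\Bigl(\frac{1+\beta}{1-t}-1\Bigr).
\]
We have
\[
\int_{1/p}^1\psi\,dt=\frac12-\frac2{49}-\frac27\ln\frac72>0.10125 .
\]
From the expansion $\psi(t)=\sum_{n\ge2}(1-t)^n/n$,
\[
\int_{1/p}^1\frac{\psi(t)}{1-t}\,dt=\sum_{n\ge2}\frac{\beta^n}{n^2}
\le\sum_{n=2}^8\frac{\beta^n}{n^2}+\frac{\beta^9}{81(1-\beta)}<0.2006 .
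\]
Under the probability measure on $(1/p,1)$ proportional to $\psi\,dt$, the mean of $\theta^{-6}$ is thus less than
\[
\frac57\Bigl(\frac{12}7\cdot\frac{0.2006}{0.10125}-1\Bigr)<1.712 .
\]
By Jensen's inequality the mean of $\theta$ exceeds $1.712^{-1/6}>0.914$. Hence $I>\frac47\cdot0.10125\cdot0.914>0.0528$, and \eqref{eq:revenue} gives $\E\pi(Z)>2.5645$.

By Theorem~\ref{thm:reduction}, $C_2=\Gamma_2/2>1.2822$, and some pair of tree markets has a ratio above $1.2822$. Since $1/1.2822<0.78$, the last claim follows.
\end{proof}

\end{document}
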